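\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Cycles of Higher Coindex and Robust Cycles]{Heterodimensional Cycles of Higher Coindex Leading to Robust Cycles in the $C^r$ Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $C^r$ diffeomorphisms, $2\leq r\leq\infty$, with a heterodimensional cycle of arbitrary coindex.
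We prove that they are $C^r$ approximated by diffeomorphisms with robust heterodimensional cycles if the two saddles satisfy a dissipativity condition, or if the limit set is hyperbolic.
Without either assumption, the approximation holds in the $C^{1+\alpha}$ topology for an explicit range of $\alpha>0$.
As a consequence, in any dimension, a diffeomorphism with hyperbolic limit set is either $\Omega$-stable or a $C^r$ limit of diffeomorphisms with robust tangencies or robust cycles.
\end{abstract}

\maketitle

\section{Introduction}

A homoclinic tangency of a saddle and a heterodimensional cycle of two saddles are both destroyed by small perturbations, so they obstruct the density of hyperbolicity only when they give rise to robust phenomena.
For tangencies, this is the content of Newhouse's theorem and its extensions \cite{N79,GTS93,PV94,R95}.
Bonatti and D\'iaz \cite{BD08} asked whether every heterodimensional cycle is approximated by robust ones, and proved this in the $C^1$ topology for cycles of coindex one.
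Li and Turaev \cite{LT24} solved the $C^r$ problem, again for coindex one.
This paper deals with the $C^r$ problem for cycles of higher coindex.

Let $f$ be a diffeomorphism of a closed $d$-dimensional manifold $M$.
We write $O(p)$ for the orbit of a saddle periodic point $p$ and $\ind(p)$ for the dimension of its unstable manifold.
Saddles $p,q$ with $c=\ind(q)-\ind(p)>0$ form a \emph{heterodimensional cycle of coindex $c$} if
\begin{itemize}
\item $W^u(O(p))\cap W^s(O(q))\neq\emptyset$;
\item $W^u(O(q))\cap W^s(O(p))\neq\emptyset$.
\end{itemize}
Cycles of two transitive hyperbolic sets are defined in the same way.
Such a cycle is \emph{robust} if the continuations of the sets form a cycle for every $C^1$ nearby diffeomorphism.

Let $\lambda_1<1<\sigma$ be the largest moduli of the stable and of the unstable multipliers of $p$.
Let $\delta<1<\gamma_1$ be the smallest moduli of the stable and of the unstable multipliers of $q$.
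We set
\[
\kappa=\min\left\{\frac{\log(1/\lambda_1)}{\log\sigma},\ \frac{\log\gamma_1}{\log(1/\delta)}\right\}>0.
\]
Throughout, $r\geq 2$ is an integer or $\infty$.
We have two main theorems.
The terms in the second one are recalled in Section \ref{sec_def}.

\begin{mtheorem}\label{thm_A}
Let $f$ be a $C^r$ diffeomorphism with a heterodimensional cycle of coindex $c\geq2$ associated to saddles $p$ and $q$.
Then $f$ is a limit of $C^\infty$ diffeomorphisms having a heterodimensional cycle of coindex one
\begin{itemize}
\item in the $C^r$ topology, if $\kappa\geq1$, that is, if $\lambda_1\sigma\leq1\leq\gamma_1\delta$;
\item in the $C^{1+\alpha}$ topology for every $0<\alpha<\kappa$, if $\kappa<1$.
\end{itemize}
\end{mtheorem}

\begin{mtheorem}\label{thm_B}
Let $f$ be a $C^r$ diffeomorphism with hyperbolic limit set.
Suppose that $f$ has a cycle of basic sets which do not all have the same index.
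Then $f$ is a $C^r$ limit of $C^\infty$ diffeomorphisms having a heterodimensional cycle of coindex one between two saddles.
\end{mtheorem}

\begin{remark}
\begin{enumerate}
\item
Neither theorem assumes partial hyperbolicity, and the multipliers may be real or not.
The condition $\kappa\geq1$ holds, for example, when $p$ is sectionally dissipative for $f$ and $q$ is sectionally dissipative for $f^{-1}$.
Theorem \ref{thm_B} covers the classical setting of $\Omega$-explosions, with no condition on the multipliers.
\item
We do not solve the $C^r$ problem for all cycles.
It remains open when $\kappa<1$ and the limit set is not hyperbolic.
The hypotheses are used only to turn an accumulation of invariant manifolds into an intersection, see Lemmas \ref{l_connect} and \ref{l_limit}.
\item
The new cycle is formed by new saddles.
We do not claim that it lies near two prescribed heteroclinic orbits of $f$.
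\end{enumerate}
\end{remark}

We draw two consequences.
The first one relies on the following theorem.

\begin{theorem}[Li--Turaev \cite{LT24}]\label{t_LT}
A $C^r$ diffeomorphism with a heterodimensional cycle of coindex one between two saddles is $C^r$ approximated by diffeomorphisms with robust heterodimensional cycles.
\end{theorem}

\begin{mcorollary}\label{cor_C}
Every diffeomorphism as in Theorem \ref{thm_A} or Theorem \ref{thm_B} is approximated, in the topology stated there, by diffeomorphisms with robust heterodimensional cycles.
\end{mcorollary}

The second one uses the corresponding fact for tangencies.

\begin{theorem}[\cite{N79,GTS93,PV94,R95}]\label{t_N}
A $C^r$ diffeomorphism with a homoclinic tangency of a saddle is $C^r$ approximated by diffeomorphisms with $C^2$ robust homoclinic tangencies.
\end{theorem}

\begin{mcorollary}\label{cor_D}
Let $f$ be a $C^r$ diffeomorphism with hyperbolic limit set, for instance an Axiom A diffeomorphism.
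Then either $f$ is $\Omega$-stable, or it is $C^r$ approximated by diffeomorphisms with a $C^2$ robust homoclinic tangency or a robust heterodimensional cycle.
\end{mcorollary}

\begin{remark}
The closest earlier work in higher coindex is that of Barrientos, D\'iaz, Ki, Lizana and P\'erez \cite{BDKLP}.
They treat partially hyperbolic ``non-escaping'' cycles of coindex two in the $C^1$ topology.
For that class they also obtain robust cycles of coindex two, which we do not.
\end{remark}

\noindent
{\bf Outline of the proofs of Theorems \ref{thm_A} and \ref{thm_B}}:
We start from an idea of Kiriki, Nishizawa and Soma \cite{KNS} in dimension three.
They iterate a piece of $W^u(p)$ through a quasi-transverse intersection until it becomes flat along the strong unstable direction of $q$.
An exponentially small change of the parameter then sweeps it across a whole heteroclinic curve, and a tangency is forced at an extremum on that curve.

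We apply the same sweeping to the $c$-dimensional manifold $X=W^u(q)\cap W^s(O(p))$, and to all the discs which pass near $p$.
Section \ref{sec_def} fixes the generic conditions.
In Section \ref{sec_lemmas}, we show that the return maps converge to explicit maps of $X$, and that cycles of these maps are realized by perturbations of $f$.
In coindex one, such reductions to the central direction go back to \cite{D95,BD08,LT24}.

In the main case, the limit maps preserve a curve or a surface $\Gamma\subset X$, on which they are given by the weak stable coordinate $h$ of $p$.
In Section \ref{sec_proof}, we find a cycle if $h$ has a zero, and also if $h|_\Gamma$ is proper.
If $h|_\Gamma$ is not proper, some heteroclinic orbits pass exponentially close to a strong invariant manifold.
The two connecting lemmas of Section \ref{sec_lemmas} then produce a zero, for $f$ or for $f^{-1}$.

\section{Definitions and generic conditions}\label{sec_def}

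\subsection{Definitions}

The \emph{limit set} $L$ of $f$ is the closure of the set of all $\alpha$- and $\omega$-limit points.
Suppose that $L$ is hyperbolic.
By Newhouse \cite{N72}, it is a finite disjoint union of \emph{basic sets}, that is, transitive locally maximal hyperbolic sets.
Every orbit converges to one of them in each time direction.
A \emph{cycle of basic sets} consists of distinct basic sets $\Lambda_1,\dots,\Lambda_l$ and a point of $(W^u(\Lambda_i)\cap W^s(\Lambda_{i+1}))\setminus L$ for each $i$ modulo $l$.
If there is no cycle, $f$ is $\Omega$-stable \cite{N72}.

We call $f$ \emph{reducible} if it is a $C^\infty$ limit of diffeomorphisms with a heterodimensional cycle of coindex one between two saddles.
This is a closed property, so we may make arbitrarily $C^\infty$ small perturbations while proving it.

\begin{definition}\label{d_cycle}
Consider finitely many smooth maps between open subsets of a manifold, not necessarily invertible, which depend smoothly on a real parameter $\nu$.
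They have a \emph{generic cycle} at $\nu_0$ if, at $\nu=\nu_0$, two of their compositions have hyperbolic fixed points $R_0,R_1$ with $\ind(R_1)=\ind(R_0)+1$, and there are compositions $\varphi,\varphi'$, possibly empty, with the following properties.
\begin{enumerate}[(i)]
\item The restriction of $\varphi$ to $W^u_\loc(R_1)$ meets $W^s_\loc(R_0)$ transversely at some point.
\item The map $(y,\nu)\mapsto(\varphi'(y),\nu)$ on $\bigcup_\nu W^u_\loc(R_0(\nu))\times\{\nu\}$ meets $\bigcup_\nu W^s_\loc(R_1(\nu))\times\{\nu\}$ transversely at some point with $\nu=\nu_0$.
\end{enumerate}
\end{definition}

After a $C^2$ small change of the family, there is again a generic cycle at a nearby parameter.

\subsection{Generic conditions}

Let $f$ have a cycle of coindex $c\geq2$ associated to $p,q$, with periods $\tau_p,\tau_q$.
Put $u=\ind(p)$ and fix a point $s\in W^u(p)\cap W^s(O(q))$.
Passing to $f^{-1}$ exchanges the roles of $p$ and $q$.

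\begin{enumerate}[(C1)]
\item (Generic condition for $p$ and $q$)
The map $f$ is $C^\infty$.
The multipliers of $p$ and $q$ are simple, and two of them have the same modulus only if they are a conjugate pair of one saddle.
The logarithms of the distinct moduli and the numbers $\theta/\pi$, where $\theta\in(0,\pi)$ runs over the arguments of the nonreal pairs, are algebraically independent over $\mathbb{Q}$.
\end{enumerate}

There are then no resonances.
Sternberg's theorem gives $C^\infty$ charts $U(p)$, $U(q)$ in which
\begin{align*}
f^{\tau_p}(x,v)&=(Ax,A_uv),&&(x,v)\in\R^{d-u}\times\R^u,\\
f^{\tau_q}(\xi,\eta)&=(B\xi,B_s\eta),&&(\xi,\eta)\in\R^{u+c}\times\R^{d-u-c}.
\end{align*}
The matrices are in real Jordan form.
The coordinates $x_i$ correspond to the moduli $1>\lambda_1\geq\lambda_2\geq\cdots$, and the $\xi_i$ to $1<\gamma_1\leq\gamma_2\leq\cdots$.
After rescaling, each chart is a product of closed balls of radius $2$ and is as small in $M$ as we like.
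Put $N(q)=\bigcup_{|i|\leq\tau_q}f^i(U(q))$ and define $N(p)$ similarly.
We assume that $N(p)$ misses $f^i(N(q))$ for $|i|\leq1$, that $U(q)$ misses $f^i(U(q))$ for $0<i<\tau_q$, and likewise for $p$.

Set $E=\R$, $h=x_1$ if $\lambda_1>\lambda_2$, and $E=\C$, $h=x_1+ix_2$ otherwise.
Then $h(Ax)=\lambda h(x)$ for a multiplier $\lambda$ with $|\lambda|=\lambda_1$.
Define $h^*(\xi)$ in the same way from the coordinates of modulus $\gamma_1$.
By iteration, $x$ and $\xi$ extend to global coordinates on $W^s(p)$ and $W^u(q)$.
The strong invariant manifolds are $W^{ss}(p)=\{h=0\}$ and $W^{uu}(q)=\{h^*=0\}$.
An orbit from $O(q)$ to $O(p)$ which meets one of them is called a \emph{strong connection}.

Write $\xi=(\xi',\xi'')\in\R^c\times\R^u$.
An iterate of $f$ takes a point $(0,v^*)$ of the orbit of $s$ in the interior of $U(p)$ to a point $(0,\eta^*)$ in the interior of $U(q)$.
If $\partial\xi''/\partial v$ is invertible there, this transition can be written as
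\begin{equation}\label{e_trans}
v=V(x,\xi''),\qquad\eta=H(x,\xi''),\qquad\xi'=\Phi(x,\xi'')=M_0x+D_0\xi''+O(|x|^2+|\xi''|^2).
\end{equation}
Let $J:E\to\R^c$ be the real linear map obtained from $M_0$ by keeping the columns of $h$ and replacing the rows $i$ with $\gamma_i<\gamma_c$ by zero.
Define $\Pi:\R^{u+c}\to\R^c$ by
\[
\Pi(\xi)=(\xi_1,\dots,\xi_{c-1},\ \xi_c-b_0\xi_{c+1}).
\]
Here $b_0$ is the last entry of the first column of $D_0$ if $\gamma_c=\gamma_{c+1}$, and $b_0=0$ otherwise.

Let $X$ be the $c$-dimensional manifold of transverse intersections of $W^u(q)$ and $W^s(O(p))$, with its manifold topology.
For $y\in X$, put $x(y)=x(f^i(y))$, where $0\leq i<\tau_p$ and $f^i(y)\in W^s(p)$.
Thus $\xi$, $x$, $\Pi$, $h$, $h^*$ are functions on $X$, and $\xi$, $x$ are immersions.

\begin{enumerate}[(C1)]
\setcounter{enumi}{1}
\item (Generic condition for $s$)
The matrix $\partial\xi''/\partial v$ is invertible, and $J$ has the largest possible rank, namely $\min\{\dim_\R E,\ \#\{i\leq c\,;\,\gamma_i=\gamma_c\}\}$.
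The same holds for $f^{-1}$.
\item (Generic condition for $X$)
All intersections of $W^u(q)$ and $W^s(O(p))$ are transverse, and $\Pi|_X$ is a local diffeomorphism at some point.
\end{enumerate}

These conditions hold after an arbitrarily $C^r$ small perturbation which keeps the cycle.
Indeed, we smooth $f$, adjust the multipliers, and restore the two connections by small local translations.
If $\kappa\geq1$, we can arrange $\kappa>1$ at this step.
Next we adjust the derivatives along the two connections.
Finally we apply the Kupka--Smale argument among the diffeomorphisms which agree with $f$ on $N(p)\cup N(q)$ and to first order along the orbit of $s$.

Under (C3), $X$ is closed in $W^u(q)\times W^s(O(p))$.
Hence the map $(\xi,x)$ is proper on $X$.

\section{Some lemmas about return maps and connections}\label{sec_lemmas}

This section prepares the tools for Section \ref{sec_proof}.
\begin{itemize}
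\item Lemma \ref{l_local} lets us perturb the functions $\xi$ and $x$ on $X$.
\item Lemma \ref{l_incl} is an inclination lemma. It leads to the limit maps, whose generic cycles are realized in Lemma \ref{l_real}.
\item Lemma \ref{l_quad} exhibits a generic cycle in a quadratic family of the plane.
\item Lemmas \ref{l_connect} and \ref{l_limit} serve to create strong connections.
\end{itemize}
Except in Lemmas \ref{l_quad} and \ref{l_limit}, we assume (C1) and (C2).

\begin{lemma}\label{l_local}
Let $K\subset X$ be a compact set which meets each orbit at most once.
Consider a $C^\infty$ small change of $(\xi,x)|_X$ supported in sufficiently small fixed neighborhoods of finitely many points of $K$.
Near $K$, it is realized by a $C^\infty$ small perturbation of $f$ supported away from $N(p)\cup N(q)$ and the orbit of $s$.
The same holds for smooth families.
\end{lemma}

\begin{proof}
Since $\xi$ and $x$ are immersions, the new functions are locally $\psi_1\circ\xi$ and $\psi_2\circ x$ for diffeomorphisms $\psi_1,\psi_2$ close to the identity.
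Replace the transition $T:(\xi,\eta)\mapsto(x,v)$ along the orbit by $(\psi_2\times\mathrm{id})\circ T\circ(\psi_1\times\mathrm{id})^{-1}$.
For this we change $f$ in a small ball around a point of the orbit outside $N(p)\cup N(q)$.
Orbits of the other parts of $K$ miss this ball.
\end{proof}

Let $E^+=(0,\infty)$ if $E=\R$, and $E^+=\C\setminus\{0\}$ if $E=\C$.
Put $|B|=\mathrm{diag}(\gamma_1,\dots,\gamma_{u+c})$ and $G=\mathrm{diag}(\gamma_1,\dots,\gamma_c)$.

\begin{lemma}\label{l_incl}
For any $\omega\in E^+$, there is a sequence of pairs of even integers $m,n\to\infty$ with $\gamma_c^m\lambda^n\to\omega$ and $|B|^{-m}B^m\to I$.
Along any such sequence,
\[
G^m\bigl[(B^{-m}\xi)'-\Phi(A^nx,(B^{-m}\xi)'')\bigr]\longrightarrow\Pi(\xi)-J(\omega h(x))
\]
in the $C^1$ topology on compact sets.
\end{lemma}

\begin{proof}
Consider the vectors whose entries are $m\log\gamma_c+n\log\lambda_1$, the angles of the rotation blocks of $B^m$ and, if $E=\C$, the angle $n\arg\lambda$.
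For $m,n\in2\mathbb{Z}$, they form a subgroup of the product of $\R$ and a torus.
By (C1), no nontrivial character is trivial on this subgroup, so it is dense.
The quotient of the ambient group by the vectors with $m=0$ is compact.
We may therefore take $m\to+\infty$, and then $n\to+\infty$.

We have $(B^{-m}\xi)_j=\gamma_j^{-m}(\xi_j+o(1))$.
For $i\leq c<j$, the ratio $(\gamma_i/\gamma_j)^m$ tends to zero unless $(i,j)=(c,c+1)$ and $\gamma_c=\gamma_{c+1}$.
For $i\leq c$, the product $\gamma_i^m\lambda_j^n$ tends to zero unless $\gamma_i=\gamma_c$ and $\lambda_j=\lambda_1$.
This gives the limit of the linear terms.
Both arguments of $\Phi$ are linear maps of norm $O(\gamma_c^{-m})$.
So the nonlinear terms contribute $O(\gamma_c^{-m})$ in the $C^1$ norm.
\end{proof}

\subsection*{Limit maps}
Let $U,U'\subset X$ be open sets such that $\Pi|_{U'}$ is a diffeomorphism onto its image.
A \emph{limit map} with data $a\in\R^c$, $\omega\in E^+$ is a map $\varphi:U\to U'$ satisfying
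\begin{equation}\label{e_limit}
\Pi(\varphi(y))=a+J(\omega h(y)).
\end{equation}
We let $a$ depend smoothly on $\nu$, and we let $f$ depend on $\nu$ as in Lemma \ref{l_local}.
Finitely many limit maps are \emph{compatible} if
\begin{itemize}
\item they have the same $a$, and the ratios of their $\omega$ are integer powers of $\lambda^2$; or
\item there are just two of them, and one has $a\equiv0$.
\end{itemize}

\begin{lemma}\label{l_real}
If compatible limit maps have a generic cycle at $\nu_0$, then $f=f_{\nu_0}$ is reducible.
\end{lemma}

\begin{proof}
Perturb $f_\nu$ near a point of the orbit of $s$ outside $N(p)\cup N(q)$, so that $\Phi$ in (\ref{e_trans}) becomes $\mu+\Phi$ with $\mu\in\R^c$ small.
We only use a compact part of $X$, and we choose the support away from its orbit.

In the first case of compatibility, take $(m,n)$ from Lemma \ref{l_incl} for one of the maps and set $\mu=G^{-m}a$.
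For the other maps, shift $n$ by fixed even integers.
In the second case, define $(m,n)$ and $\mu$ in this way for the map with arbitrary $a$.
For the map with $a\equiv0$, take a sequence $(m',n')$ with $m-m'\to\infty$, so that $G^{m'}\mu\to0$.
In both cases $\mu\to0$.

Extend the two charts along the compact part of $X$ by iteration.
By transversality, $M$ has coordinates $z=(y,\eta,v)$ there, with $y\in X$.
A point $z$ is taken to $\bar z$ after $n$ periods near $p$, a passage along the orbit of $s$, and $m$ periods near $q$, when
\[
v=A_u^{-n}V,\qquad\bar\eta=B_s^mH,\qquad(B^{-m}\xi(\bar z))'=\mu+\Phi.
\]
Here $V,H,\Phi$ are evaluated at $(A^nx(z),(B^{-m}\xi(\bar z))'')$.
Multiply the last equation by $G^m$.
By Lemma \ref{l_incl}, the system converges in $C^1$, as a function of $(z,\bar z,\nu)$, to
\begin{equation}\label{e_system}
v=0,\qquad\bar\eta=0,\qquad\Pi(\xi(\bar z))=a+J(\omega h(x(z))).
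\end{equation}

Given a bi-infinite itinerary of limit maps, impose these equations on all consecutive pairs of a sequence $(z_k)_{k\in\mathbb{Z}}$.
This is an equation in $\ell^\infty$, and it converges in $C^1$ because there are finitely many maps.
Orbits of the limit maps, with $\eta_k=v_k=0$, solve the limit equation.
The derivative at such a solution is block triangular.
Up to isomorphisms, its diagonal blocks are the identity in $(\eta,v)$ and the operator
\[
\mathcal{L}:(\dot y_k)\mapsto(\dot y_{k+1}-D\varphi_k\,\dot y_k).
\]

At the periodic orbit of $R_i$, the operator $\mathcal{L}$ is invertible.
So for large $m$ there is a unique solution in a fixed neighborhood, and it is a periodic orbit $\hat R_i$ of the perturbed diffeomorphism.
To find its multipliers $t$, linearize the equations over one period $N$ and put $\dot z_N=t\dot z_0$.
The determinant of this system is a nonzero multiple of the characteristic polynomial.
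By (\ref{e_system}), it converges to a nonzero multiple of $t^{d-u-c}\det(tI-D\varphi_{N-1}\cdots D\varphi_0)$.
The remaining $u$ multipliers tend to infinity.
Hence $\hat R_i$ is hyperbolic of index $u+\ind(R_i)$.

At a connecting orbit we argue as in Palmer \cite{Pa84}.
Let $k_0$ be the time at which the orbit arrives in the local stable manifold.
By hyperbolicity, the equation $\mathcal{L}\dot y=e$ with $e\in\ell^\infty$ has a bounded solution for $k\leq k_0$ and another for $k\geq k_0$.
We may add to them the solutions of the homogeneous equation given by tangent vectors to the two invariant manifolds.
The transversality in Definition \ref{d_cycle} says that they can then be matched at $k_0$.
Thus the derivative is onto in case (i), and it is onto in case (ii) when $\nu$ is included as an unknown.
By the surjective form of the Implicit Function Theorem, the orbit (ii) persists at some $\nu_m\to\nu_0$, and the orbit (i) persists at the same $\nu_m$.

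Any accumulation point of the forward or backward shifts of these solutions has a periodic itinerary and is close to the corresponding periodic solution.
By uniqueness, it equals that solution.
Therefore $\hat R_0$ and $\hat R_1$ form a cycle of coindex one.
\end{proof}

The next family is a known limit of return maps near tangencies \cite{T01,GST08}.
Invariant curves of such quadratic maps were studied by Pumari\~no and Tatjer \cite{PT06}.

\begin{lemma}\label{l_quad}
The map $F_\nu(Y_1,Y_2)=(Y_2,\ Y_1^2+(\nu-2)Y_2-5)$ has a generic cycle at $\nu=0$.
\end{lemma}

\begin{proof}
In the coordinates $Z=Y_1+1$, $W=Y_1+Y_2+1$, we have
\[
F_0^2(Z,W)=\bigl(Z^2-3-2W,\ W(W+2-2Z)\bigr).
\]
The line $W=0$ is invariant.
It contains the periodic point $R_0=(1,0)$, with orbit $1\mapsto-2\mapsto1$ and multipliers $-8$ and $0$.
It also contains the fixed point $R_1=(\beta,0)$, where $\beta=(1+\sqrt{13})/2$, with multipliers $1\pm\sqrt{13}$.
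The indices are $1$ and $2$.
The point $Z=2$ is mapped to $R_0$, and its successive positive preimages converge to $\beta$.
This orbit avoids $Z=0$, which gives (i).

For (ii), set $Z_0=-\beta$ and $Z_{i+1}=(-1)^i\sqrt{3+Z_i}$.
The point $Z_0$ is mapped to $\beta$, and the backward orbit $(Z_i)$ converges to the orbit of $R_0$.
We have $0.83<Z_1<0.84$, $|Z_i+2|\leq0.05$ for even $i\geq2$, and $|Z_i-1|\leq0.03$ for odd $i\geq3$.
So a regular arc of $W^u(R_0)$ passes through $R_1$ along the line.
We compare the $W$-components of the velocities with which this arc and $R_1$ move with $\nu$.

On the line, the $W$-component of $\partial F_\nu^2/\partial\nu$ at $\nu=0$ is $Z^2+Z-4$.
Hence a velocity $w$ at $Z$ is sent to $2(1-Z)w+Z^2+Z-4$.
With $w=Z/3+5/6-13e/6$, this rule becomes
\[
e\mapsto2(1-Z)e+1.
\]
At $R_1$ we get $e=1/\sqrt{13}$.
Along $W^u(R_0)$ we get a bounded sequence with $e_i=1+2(1-Z_{i+1})e_{i+1}$.
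For even $i\geq2$, it satisfies $|e_i-1|\leq0.06\,(1+6.1\,|e_{i+2}|)$.
Taking the supremum gives $|e_i|\leq1.7$ for these $i$, and so $e_2>0$.
Since $Z_2,Z_1,Z_0<1$, it follows that $e_1,e_0>0$, and the arc arrives at $\beta$ with $e>1$.
The two velocities differ, which proves (ii).
\end{proof}

\subsection*{Connecting lemmas}
A sequence in $X$ is \emph{escaping} if $h$ and $h^*$ are bounded along it while $|\xi|+|x|\to\infty$.
In the next lemma, the count of the time spent near a saddle follows an idea of Ma\~n\'e \cite{M88}.
The interpolating perturbation is of the kind used by Kaloshin and Hunt \cite{KH07}.

\begin{lemma}\label{l_connect}
Suppose that $X$ contains an escaping sequence.
\begin{enumerate}
\item The closure of $W^s(O(p))$ meets $W^{uu}(q)\setminus\{q\}$, or the closure of $W^u(O(q))$ meets $W^{ss}(p)\setminus\{p\}$.
\item If $\kappa>1$ and $r<\infty$, there are $C^\infty$ diffeomorphisms arbitrarily $C^r$ close to $f$ which have a strong connection and agree with $f$ near the closure of the orbit of $s$.
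\item If $0<\alpha<\min\{\kappa,1\}$, the same holds in the $C^{1+\alpha}$ topology.
\end{enumerate}
\end{lemma}

\begin{proof}
For a term $y$ of the sequence, let $k,k'\geq0$ be the least integers with $|B^{-k}\xi(y)|\leq1$ and $|A^{k'}x(y)|\leq1$.
Then $k+k'\to\infty$.
Below, $C$ denotes constants independent of $y$.
Put $z_0=f^{-k\tau_q}(y)$, and let $w$ be its orthogonal projection to $W^{uu}(q)$.
If $k\geq1$, then
\[
\|B\|^{-1}\leq|\xi(z_0)|\leq1,\qquad|z_0-w|\leq C\gamma_1^{-k}.
\]
This and the symmetric statement at $p$ give (1).

The orbit of $z_0$ reaches $(A^{k'}x(y),0)\in U(p)$ in at most $k\tau_q+k'\tau_p+C$ steps, and then stays in $N(p)$.
Let $T_q$ and $T_p$ be the numbers of these steps spent in $N(q)$ and $N(p)$.
Thus
\begin{equation}\label{e_time}
T_q+T_p\leq k\tau_q+k'\tau_p+C.
\end{equation}
Suppose that (2) or (3) fails.
We will find $\vartheta>1$ with
\begin{equation}\label{e_claim}
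T_q\geq\vartheta k\tau_q-C.
\end{equation}
The same argument for $f^{-1}$ gives $T_p\geq\vartheta k'\tau_p-C$, and together these contradict (\ref{e_time}).
It suffices to consider large $k$.

Let $D$ be the ball of radius $2\rho$ around $z_0$.
We fix $\rho>0$, independent of $y$, so small that $D\subset U(q)$, $D$ misses the closure of the orbit of $s$, and the values of $|\xi|$ on $D$ differ by a factor less than $\gamma_1$.
Then a backward orbit starting in $D$ cannot return to $D$ as long as its $f^{-\tau_q}$-iterates stay in $U(q)$.

Let $z_1,\dots,z_N$ be the later visits of the orbit of $z_0$ to $D$.
The $f^{-\tau_q}$-iterates of $z_i$ stay in $U(q)$ at least $\log(1/|\eta(z_i)|)/\log(1/\delta)-1$ times.
These stays are mutually disjoint and come after $z_0$.
In particular $\eta(z_i)\neq0$, and for every $I\subset\{1,\dots,N\}$,
\begin{equation}\label{e_stay}
\sum_{i\in I}\log\frac1{|\eta(z_i)|}\leq\Bigl(\frac{T_q}{\tau_q}+\#I\Bigr)\log\frac1\delta.
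\end{equation}
Suppose that a diffeomorphism $\psi$ supported in $D$ takes $w$ to some $z_i$ and fixes all $z_j$ with $j>i$.
Then $\psi\circ f$ has a strong connection.
By our assumption, all such $\psi$ are bounded away from the identity.

\emph{The case of} (2).
Put $\ell_i=|z_i-z_0|\geq|\eta(z_i)|$.
Among the $i\geq1$ with $\ell_i<\rho$, let $I$ consist of $r$ indices with the smallest $\ell_i$, or of all of them if there are fewer than $r$.
Let $\ell$ be the minimum of $\rho$ and the remaining $\ell_i$.
Take a bump function $\chi$ supported in the open unit ball with $\chi(0)=1$, and set
\[
\phi(z)=\chi\Bigl(\frac{z-z_0}{\ell}\Bigr)\prod_{i\in I}\Bigl(1-\frac{\langle z-z_0,z_i-z_0\rangle}{\ell_i^2}\Bigr).
\]
Then $\phi(z_0)=1$ and $\phi(z_i)=0$ for $i\geq1$.
Since $\#I=r$ or $\ell=\rho$,
\[
\|\phi\|_{C^r}\leq C\ell^{-r}\prod_{i\in I}\frac{\ell}{\ell_i}\leq C\prod_{i\in I}\ell_i^{-1}.
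\]
If $(w-z_0)\phi$ were $C^r$ small, we could take $\psi=(\mathrm{id}+(w-z_0)\phi)^{-1}$.
Therefore $\sum_{i\in I}\log(1/\ell_i)\geq k\log\gamma_1-C$.
By (\ref{e_stay}), we obtain (\ref{e_claim}) with $\vartheta=\kappa$.

\emph{The case of} (3).
Put $d_i=|z_i-w|\geq|\eta(z_i)|$, and let $D_i$ be the minimum of $\rho$ and the $d_j$ with $j>i$.
The map $\psi(z)=z+\chi((z-w)/D_i)(z_i-w)$ is at $C^{1+\alpha}$ distance at most $Cd_i/D_i^{1+\alpha}$ from the identity.
Hence $D_i^{1+\alpha}\leq Cd_i$ for every $i\geq0$.
Since $\alpha<\kappa$, we can fix $l$ with
\[
\vartheta:=\kappa\sum_{j=1}^l(1+\alpha)^{-j}>1.
\]
For large $k$, we find inductively $0<i_1<\dots<i_l$ with $d_{i_j}\leq Cd_0^{(1+\alpha)^{-j}}$.
Now (\ref{e_stay}) with $I=\{i_1,\dots,i_l\}$ gives (\ref{e_claim}).
\end{proof}

\begin{lemma}\label{l_limit}
Let $f$ be a $C^r$ diffeomorphism with hyperbolic limit set $L$.
Suppose that, in a cycle, a basic set $\Lambda_p$ is immediately followed by a different one $\Lambda_q$.
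Let $p\in\Lambda_p$ and $q\in\Lambda_q$ be periodic points.
\begin{enumerate}
\item An arbitrarily $C^r$ small perturbation supported away from $L$ creates orbits from $O(p)$ to $O(q)$ and from $O(q)$ to $O(p)$.
\item Let $w\in W^u(q)\setminus\{q\}$ be joined to $p$ by $\varepsilon$-pseudo-orbits for all $\varepsilon>0$.
Then there is $\psi$ arbitrarily $C^r$ close to the identity, and equal to it near $O(p)\cup O(q)\cup\{f^{-j}(w)\,;\,j\geq1\}$, such that for $\psi\circ f$ we have $f^{-1}(w)\in W^s(O(p))$ and $W^u(O(p))\cap W^s(O(q))\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall how orbits are joined.
Take finitely many points outside $L$ on distinct orbits.
Each is isolated in the union of $L$ and these orbits, and we fix small isolating balls around them.
Suppose that $z\in W^s(\Lambda)$ and $z'\in W^u(\Lambda)$ are among the points, for a basic set $\Lambda$.
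Transitivity and shadowing give an orbit segment from arbitrarily near $z$ to arbitrarily near $z'$ which otherwise misses the balls.
In the same way, we get half orbits from near $z$ to a given periodic orbit of $\Lambda$, and from such an orbit to near $z'$.
Small translations in the balls join these pieces.
Applied to the points of the cycle, this proves (1).

We prove (2) first when $w\notin L$.
Let $S$ be the union of the basic sets which can be reached from the one containing $\omega(w)$ by a finite chain of heteroclinic orbits.
We claim that $p\in S$.
Suppose that $p\in S'=L\setminus S$.
By compactness, for each $j$ there is $T_j$ such that any sufficiently fine pseudo-orbit of length $T_j$ comes $1/j$-close to $L$.
A very fine pseudo-orbit from $w$ to $p$ therefore contains nested segments $I_1\subset\dots\subset I_l$, with $l$ arbitrarily large, such that $I_j$ has length at most $T_j+2$, starts $1/j$-close to $S$ and ends $1/j$-close to $S'$.
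Centering at $I_1$ and passing to a limit, we obtain an orbit from $S$ to $S'$.
This contradicts the definition of $S$.

Take a shortest chain from $w$ to $\Lambda_p$.
Its orbits are distinct, and none starts at $\Lambda_p$.
So they differ from the orbit of the cycle which goes from $\Lambda_p$ to $\Lambda_q$.
Joining along the chain and along this last orbit proves (2).

Now let $w\in L$, so that $w\in\Lambda_q$.
For a related perturbation, see Crovisier and Pujals \cite{CP15}.
First apply (1), with support away from $\Lambda_q$, and keep the name $f$.
Take a chart at $w$ in which $W^u_\loc(w)$ is a coordinate plane.
Let $D$ be a small ball around $w$ which misses the backward iterates of $w$ and the closures of the two orbits given by (1).
For small $a$ parallel to the plane, put $f_a=(\mathrm{id}+\chi a)\circ f$, where $0\leq\chi\leq1$ is supported in $D$ and $\chi(w)=1$.

Choose $w'\in\Lambda_q\cap W^s(O(q))\cap W^u_\loc(w)$ very close to $w$.
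Let $e(a)$ be the point where the local stable manifold of the continuation of $w'$ for $f_a$ meets the plane.
It is continuous in $a$.
By Lipschitz shadowing, its forward $f_a$-orbit stays within $C|a|$ of the $f$-orbit of $w'$ for small $a$, with $C$ independent of $D$.
Since $w$ is not periodic, the first $N$ iterates miss $D$, where $N\to\infty$ as $D$ shrinks.
Expansion along $W^u_\loc(w)$ then gives $|e(a)-w'|\leq|a|/2$, provided $D$ was chosen small enough.

By Brouwer's theorem, $e(a)=w+a$ for some $|a|\leq2|w'-w|$.
Thus $f^{-1}(w)$ is homoclinic to $O(q)$ for $f_a$.
We finish by joining this homoclinic orbit to the orbit from $O(q)$ to $O(p)$, with $O(p)\cup O(q)$ in the role of $L$.
\end{proof}

\section{Proofs of Theorems \ref{thm_A} and \ref{thm_B}}\label{sec_proof}

By Lemma \ref{l_real}, it remains to find generic cycles of limit maps.
\begin{itemize}
\item Subsection \ref{ss_one} treats the cases in which a neighborhood of one point of $X$ suffices. These include strong connections.
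\item Subsection \ref{ss_sweep} shows that in all other cases there is a generic cycle, unless $X$ contains an escaping sequence (Assertions \ref{a_real} and \ref{a_nonreal}).
\end{itemize}
All perturbations of functions on $X$ are made by Lemma \ref{l_local}.

\subsection{Cycles near one heteroclinic orbit}\label{ss_one}

\begin{proposition}\label{prop1}
Suppose that $f$ satisfies (C1).
Then $f$ is reducible in each of the following cases:
\begin{enumerate}[(a)]
\item $f$ has a strong connection;
\item (C2) holds and $J$ is not injective;
\item (C2) holds and $\gamma_1=\gamma_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), we arrange (C2) and make the strong connection transverse by perturbing derivatives.
Passing to $f^{-1}$ if necessary, we have $y\in X$ with $h(y)=0$.
In the other cases, let $y$ be any point of $X$, which is nonempty after a perturbation.
We may assume that $\Pi|_X$ is regular at $y$.
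Use the coordinate $z=\Pi-\Pi(y)$ near $y$, and write $h=T(z)$.

(a), (b).
We claim that, after a perturbation of $DT(0)$, there is $\omega\in E^+$ such that $J(\omega T(0))=0$ and $J\omega DT(0)$ is hyperbolic of index one.
If $J$ has rank one, choose $\omega$ with $J(\omega T(0))=0$, make the trace nonzero, and multiply $\omega$ by a large positive number.
If $J$ has rank two, then $T(0)=0$, and the nonzero eigenvalues are those of $\omega DT(0)J:\C\to\C$.
We may assume that $DT(0)J$ has distinct nonzero singular values.
A suitable $\arg\omega$ makes $\omega DT(0)J$ symmetric, and a suitable $|\omega|$ puts $1$ strictly between the moduli of its eigenvalues.

Let $t$ be the unstable eigenvalue and $e$ an eigenvector for it.
Consider the compatible limit maps
\[
\varphi(z)=\nu e+J(\omega T(z)),\qquad\varphi_j(z)=\nu e+J(\omega\lambda^{2j}T(z)).
\]
The map $\varphi$ has a fixed point $R_1=\nu e/(1-t)+O(\nu^2)$ of index one.
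Since $1/(1-t)\neq1$, the point $\nu e$ crosses $W^s_\loc(R_1)$ transversely at $\nu=0$.
For large $j$, the map $\varphi_j$ contracts a fixed neighborhood of $0$, and its fixed point $R_0$ is $C^1$ close to $\nu e$ as a function of $\nu$.
So (i) and (ii) of Definition \ref{d_cycle} hold at some small $\nu$.

(c).
Here $c=2$ and the two weakest unstable multipliers of $q$ are nonreal.
If $E=\R$, then $f^{-1}$ is in case (b).
So let $E=\C$, in which case $J$ is invertible.
We may assume that $h(y)\neq0$ and $\Pi(y)\neq0$.
Then a unique limit map $\varphi'$ with $a=0$ fixes $y$.
After a perturbation of $DT(0)$, this fixed point is hyperbolic and $DT(0)J$ has distinct nonzero singular values.

Choose a second limit map $\varphi$ fixing $y$.
If $\varphi'$ has index one at $y$, give $\varphi$ index zero by taking $\omega$ small.
Otherwise give it index one, as above.
The two maps are compatible.
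Condition (i) holds because one of the two manifolds in it is open.
In (ii), one manifold is a point and the other is a curve.
By varying the datum $a$ of $\varphi$, we can move its fixed point in any direction without changing $\varphi'$.
This gives (ii).
\end{proof}

\subsection{Sweeping a heteroclinic curve or surface}\label{ss_sweep}

\begin{proposition}\label{prop2}
If $f$ satisfies (C1)--(C3) and $X$ contains no escaping sequence, then $f$ is reducible.
\end{proposition}

By Proposition \ref{prop1}, we may assume that $h$ and $h^*$ do not vanish on $X$, that $J$ is injective, and that $\gamma_1<\gamma_c$.
By (C3) and Sard's theorem, the map $X\to\R^c/J(E)$ induced by $\Pi$ has a nonempty regular fiber.
Let $\Gamma$ be a component of this fiber.
It is a submanifold of dimension $\dim_\R E$, without boundary and closed in $X$.
On $\Gamma$ we can write $\Pi=\Pi_0+J\zeta$, with $\Pi_0$ constant and $\zeta:\Gamma\to E$ smooth.
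The map $\Pi|_X$ is regular at a point of $\Gamma$ exactly when $\zeta$ is.

Since $\gamma_1<\gamma_c$, the function $h^*$ is a nonzero constant on $\Gamma$.
This has two consequences.
First, $\Gamma$ meets each orbit at most once, so we can perturb $h$ and $\zeta$ independently near finitely many of its points.
Second, as there is no escaping sequence,
\[
h:\Gamma\to E\quad\text{is proper}.
\]

We use the limit maps with $a\in\Pi_0+J(E)$.
They take a neighborhood in $X$ into $\Gamma$, so their multipliers transverse to $\Gamma$ vanish.
It is therefore enough to find a generic cycle for their restrictions to $\Gamma$.
After renaming $a$, these are given by
\begin{equation}\label{e_gamma}
\zeta(\varphi(y))=a+\omega h(y),\qquad a\in E,\quad\omega\in E^+.
\end{equation}
We treat $E=\R$ and $E=\C$ separately.

\begin{assertion}[Real case]\label{a_real}
Proposition \ref{prop2} is true for $E=\R$.
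\end{assertion}

\begin{proof}
Changing the signs of both $h$ and $\zeta$ if necessary, we assume that $h>0$.
Put $g=d\log h/d\zeta$ at regular points of $\zeta$.
Call two distinct points of $\Gamma$ \emph{matched} if the ratio of their $h$-values is an integer power of $\lambda^2$.

Let $y^-,y^+$ be matched regular points with $\Delta=\zeta(y^+)-\zeta(y^-)>0$, and let $j\geq1$.
Choose $a$ so that
\[
\zeta(y^+)-a=\frac{\Delta}{1-\lambda^{2j}},\qquad\zeta(y^-)-a=\frac{\lambda^{2j}\Delta}{1-\lambda^{2j}}.
\]
For $y,y'\in\{y^-,y^+\}$, the map (\ref{e_gamma}) with $\omega=(\zeta(y')-a)/h(y)>0$ takes $y$ to $y'$.
These four maps are compatible.
The two which fix $y^+$ and $y^-$ have the multipliers
\begin{equation}\label{e_mult}
t^+=\frac{g(y^+)\Delta}{1-\lambda^{2j}},\qquad t^-=\frac{g(y^-)\lambda^{2j}\Delta}{1-\lambda^{2j}}.
\end{equation}
Suppose that one of $|t^\pm|$ is greater than $1$ and the other is less than $1$.
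Replace $h$ by $h+\nu$ near the repelling point.
Then that fixed point moves with nonzero speed, while the image of the attracting point does not move.
So we have a generic cycle.
In particular, letting $j\to\infty$, we see that it suffices to have
\begin{equation}\label{e_suff}
|g(y^+)|\,\Delta>1.
\end{equation}
Note also that if $\Gamma$ is not compact, then $h\to\infty$ at both of its ends.

\emph{Case 1: $\zeta$ has a critical point $y_0$.}
If $\Gamma$ is not compact, some point $y_1$ is matched with $y_0$.
If $\Gamma$ is a circle, we first arrange $dh(y_0)\neq0$, and then $h$ takes the value $h(y_0)$ at another point $y_1$.
Keeping the two values of $h$ and the equality $d\zeta(y_0)=0$, we perturb so that
\[
dh(y_0)\neq0,\quad d\zeta(y_1)\neq0,\quad\Delta:=|\zeta(y_1)-\zeta(y_0)|>0,\quad|g(y_1)|\Delta\neq1.
\]
A further arbitrarily small change of $d\zeta(y_0)$ makes $y_0$ regular, with $|g(y_0)|$ as large as we wish.
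If $\zeta(y_0)>\zeta(y_1)$ or $|g(y_1)|\Delta>1$, we obtain (\ref{e_suff}).
Otherwise $y^+=y_1$ and $|g(y_1)|\Delta<1$.
We then fix $j$ with $|t^+|<1$, and take $|g(y_0)|$ so large that $|t^-|>1$.

\emph{Case 2: $\zeta$ has no critical point.}
Then $\zeta$ maps $\Gamma$ diffeomorphically onto an open interval.
Let $\zeta_*$ be its infimum.
If $\zeta_*=-\infty$, fix $y^+$ with $g(y^+)\neq0$.
A matched point $y^-$ sufficiently far toward the lower end gives (\ref{e_suff}).

Let $\zeta_*$ be finite.
The function $g$ vanishes at a minimum of $h$, but not identically.
So there is a compact arc $I\subset\Gamma$ on which
\[
0<|g|\,(\zeta-\zeta_*)<1-\lambda^2.
\]
For large $i$, there are arcs $I_i$ tending to the lower end with $h(I_i)=\lambda^{-2i}h(I)$.
Their $\zeta$-lengths tend to zero.
By the Mean Value Theorem, they contain points $y_i^-$ with $|g(y_i^-)|\to\infty$.
Each $y_i^-$ is matched with some $y_i^+\in I$, and $\Delta$ stays bounded away from zero.
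For $j=1$ and large $i$, (\ref{e_mult}) gives $|t^+|<1<|t^-|$.
\end{proof}

\begin{assertion}[Nonreal case]\label{a_nonreal}
Proposition \ref{prop2} is true for $E=\C$.
\end{assertion}

\begin{proof}
The function $|h|$ attains a positive minimum at some $y\in\Gamma$.
So $y$ is a critical point of $h:\Gamma\to\C$.
After a perturbation, $\zeta$ is regular at $y$ and $h$ has a fold there.
Write $h=T(z)$, where $z=z_1+iz_2=\zeta-\zeta(y)$.
A rotation of $\zeta$ can be absorbed in $a$ and $\omega$, so we assume that $\ker DT(0)=i\R$.
For a suitable $\omega_0\neq0$,
\[
\omega_0(T(z)-T(0))=iz_1+(b+ib')z_2^2+O(z_1^2+|z_1z_2|+|z_2|^3),
\]
where $b,b'$ are real and $b\neq0$ by the fold condition.
For large $\rho>0$, set
\[
\omega=(\rho-i(\nu-2))\,\omega_0,\qquad a=\zeta(y)-\omega T(0)-\frac5{b\rho^3},\qquad z_1=\frac{Y_2}{b\rho^3},\qquad z_2=\frac{Y_1}{b\rho^2}.
\]
In the coordinates $(Y_1,Y_2)$, the map (\ref{e_gamma}) is $F_\nu+O(\rho^{-1})$ in the $C^2$ norm on compact sets of $(Y_1,Y_2,\nu)$.
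Fix $\rho$ large.
By Lemma \ref{l_quad}, there is a generic cycle at some $\nu_0$ near $0$.
Finally, we keep $\omega=\omega(\nu_0)$ fixed and multiply $h$ near $y$ by $\omega(\nu)/\omega(\nu_0)$ instead.
This gives the same family of maps, now in the form required by Lemma \ref{l_real}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm_A}]
We arrange (C1)--(C3), with $\kappa>1$ in the first case and $\kappa>\alpha$ in the second.
It is enough to treat finite $r$.
If there is no escaping sequence, Proposition \ref{prop2} applies.
Otherwise, Lemma \ref{l_connect} gives a $C^\infty$ diffeomorphism with a strong connection, arbitrarily close in the required topology.
It still has the cycle and satisfies (C1), so it is reducible by Proposition \ref{prop1}\,(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
The index increases from some basic set $\Lambda_p$ of the cycle to the next one $\Lambda_q$.
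Take periodic points $p\in\Lambda_p$ and $q\in\Lambda_q$.
By Lemma \ref{l_limit}\,(1), there are $C^\infty$ diffeomorphisms $f_j\to f$ with cycles associated to the continuations $p_j,q_j$.
If the coindex is one, we are done.
So we assume that it is at least two and that each $f_j$ satisfies (C1)--(C3).

By Proposition \ref{prop2}, we may also assume that each $f_j$ has an escaping sequence.
Pass to a subsequence, and to the inverses if necessary.
Lemma \ref{l_connect}\,(1) then gives points $w_j\in W^{uu}(q_j)\setminus\{q_j\}$ in the closure of $W^s(O(p_j))$.
Replacing them by iterates in fundamental domains of $W^u_\loc(q_j)$, we may assume that $w_j\to w\in W^u_\loc(q)\setminus\{q\}$.
Then $w$ is joined to $p$ by arbitrarily fine pseudo-orbits of $f$.

Take $\psi$ from Lemma \ref{l_limit}\,(2).
Choose $C^\infty$ diffeomorphisms $\psi_j\to\psi$ equal to the identity on a fixed neighborhood of $O(p)\cup O(q)\cup\{f^{-i}(w)\,;\,i\geq1\}$.
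For large $j$, the map $\psi_j\circ f_j$ satisfies (C1), and $f_j^{-1}(w_j)$ still lies in the strong unstable manifold of $O(q_j)$.
Moreover $\psi_j\circ f_j\to\psi\circ f$, and compact pieces of stable and unstable manifolds vary continuously.
Hence two local translations, of size tending to zero, make $f_j^{-1}(w_j)$ a point of $W^s(O(p_j))$ and create an orbit from $O(p_j)$ to $O(q_j)$.
The resulting diffeomorphism is reducible by Proposition \ref{prop1}\,(a), and it is arbitrarily $C^r$ close to $f$.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{cor_C} and \ref{cor_D}]
Corollary \ref{cor_C} follows from the two theorems and Theorem \ref{t_LT}.

For Corollary \ref{cor_D}, suppose that $f$ is not $\Omega$-stable, so that it has a cycle of basic sets.
If their indices are not all equal, Corollary \ref{cor_C} applies.
Suppose that they are equal.
The intersections at the points of the cycle cannot all be transverse, since these points would then be limits of periodic points and so belong to $L$.
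We keep one nontransverse intersection and make the others transverse by local perturbations.
By the inclination lemma, the two manifolds at the tangency are $C^1$ accumulated by the unstable and the stable manifold of a periodic orbit in the cycle.
A small local affine perturbation then gives a homoclinic tangency of that orbit, and Theorem \ref{t_N} completes the proof.
\end{proof}

\end{document}
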